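\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\g}{\mathfrak g}
\newcommand{\kalg}{\mathfrak k}
\newcommand{\zalg}{\mathfrak z}
\newcommand{\salg}{\mathfrak s}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}

\title[A short proof of star-shapedness]{A short proof of the star-shapedness of numerical ranges of compact adjoint orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Tam's star-shapedness conjecture, recently established by Luan and Tam: if $\g$ is a complex semisimple Lie algebra and $K$ is a connected compact Lie group whose Lie algebra is a compact real form of $\g$, then the image of any $K$-orbit in $\g$ under a complex linear functional is star-shaped about zero. As in their work, this set is viewed as the range of a complex Laplace eigenfunction on $K$. We show that a gap in a radial segment of the range produces an explicit smooth test function, and that one integration by parts then gives a contradiction. This replaces the separation of hypersurfaces, the strong minimum principle, unique continuation, Sard's theorem, and the approximation argument of the original proof. The reductive case and the extension to other representations follow at once.
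\end{abstract}
\maketitle

\section{Introduction and main results}
Let $\kalg$ be a compact real form of a complex reductive Lie algebra $\g$, and let the connected compact Lie group $K$ have Lie algebra $\kalg$. The numerical range attached to a vector $x\in\g$ and a complex linear functional $f\in\g^*$ is
\[
W_f(x):=\{f(\Ad(k)x):k\in K\}\subseteq\C.
\]
Write $\g=\zalg\oplus\salg$, with $\zalg$ the center and $\salg=[\g,\g]$, and split vectors accordingly as $x=x_\zalg+x_\salg$. On $\salg$, the Killing form $B$ and the conjugation $\theta$ fixing $\kalg$ give the $K$-invariant inner product $B_\theta(a,b):=-B(a,\theta b)$. We extend it to an inner product on $\g$ in any way that makes $\zalg$ orthogonal to $\salg$. Tam \cite[Conjecture~5.1]{Tam2001} conjectured in 2001 that
\[
W_a(b):=\{B_\theta(a,\Ad(k)b):k\in K\}
\]
is always star-shaped about $B_\theta(a_\zalg,b_\zalg)$. The version with linear functionals appears in \cite[Conjecture~3.8]{DjokovicTam}.

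The model for the conjecture is the 1996 theorem of Cheung and Tsing \cite{CheungTsing} on the $C$-numerical range of a matrix, which is the case $\g=\mathfrak{gl}_n(\C)$. Arguments depending on the root system then gave types $D$, $E_6$, and $E_7$ (\DJ okovi\'c and Tam \cite{DjokovicTam}, 2003) and type $B$ (Cheung and Tam \cite{CheungTam}, 2011). In 2026, Luan and Tam \cite{LuanTam} proved the conjecture for all types. Theirs is the only earlier proof of the full statement that we know.

Their proof has two parts. The first is the observation that $k\mapsto f(\Ad(k)x)$ is a Laplace eigenfunction $F=u+iv$ on $K$. We keep this part. The second, where the difficulty lies, shows that the range of $F$ is star-shaped. It applies Green's identity to a domain bounded by a component of $v^{-1}(0)$, and so needs a lemma on separating hypersurfaces. Since $v^{-1}(0)$ may be singular, it also needs a perturbation of $f$ by Sard's theorem, a sign-change lemma based on the strong minimum principle and Aronszajn's unique continuation theorem, and a passage to the limit. We replace the whole second part by a single integration by parts over $K$. No level set has to be regular, and $F$ is never perturbed. We thus obtain new proofs of the following two results, which are Theorem~1.1 and Corollary~1.2 of \cite{LuanTam}.

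\begin{theorem}[The semisimple case]\label{thm:semisimple}
Suppose that $\g$ is a complex semisimple Lie algebra and that $K$ is a connected compact Lie group whose Lie algebra is a compact real form of $\g$. Then
\[
tW_f(x)\subseteq W_f(x)\qquad\text{for all }x\in\g,\ f\in\g^*,\ 0\le t\le1.
\]
\end{theorem}

\begin{corollary}\label{cor:reductive}
If $\g$ is only assumed to be reductive, then $W_f(x)$ is star-shaped about $f(x_\zalg)$ for all $x\in\g$ and $f\in\g^*$, and $W_a(b)$ is star-shaped about $B_\theta(a_\zalg,b_\zalg)$ for all $a,b\in\g$.
\end{corollary}

Several of our ingredients come from earlier work. Gichev \cite[Theorem~1]{Gichev} proved that a complex eigenfunction with nonzero eigenvalue has a zero when the first de Rham cohomology of the manifold vanishes, and he applied this to orbits of compact groups. The argument closest to ours is the short proof of Gichev's theorem in a later paper of Luan and Tam \cite[Lemma~3.1]{LuanTamConvex}. They write a nonvanishing eigenfunction in polar form and integrate by parts against its argument. That proof yields the value $0$, but not the radial segments. The argument of a map about an omitted point is used, for a convexity problem, in \cite[Section~2]{LuanTamConvex}. The identity $\dv(u^2\nabla(v/u))=0$ for two solutions of one Schr\"odinger equation is classical, and is a standard tool for Liouville theorems (see \cite{BCN}). Our contribution is the test function \eqref{eq:h}. It cuts off the slope $v/u$, which is measured from the origin, on a region selected by the argument about the omitted value.

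\section{Preliminaries on the Laplacian of a compact group}
A closed manifold is a compact smooth manifold without boundary, and $H^1(M;\R)$ denotes de Rham cohomology. On a closed Riemannian manifold $M$ we put $\Delta:=\dv\nabla$ and integrate against the Riemannian measure $dV$, so that no orientation is needed. The only analytic tool we use is the divergence theorem, in the form
\begin{equation}\label{eq:parts}
\int_M\langle\nabla h,J\rangle\,dV=-\int_M h\,\dv J\,dV
\end{equation}
for a smooth function $h$ and a smooth vector field $J$. Taking $h=1$ and $J=\nabla u$ gives $\int_M\Delta u\,dV=0$.

Now let $K$ be connected, compact, and semisimple. The Killing form $B$ of $\kalg$ is negative definite and invariant, so $\langle\cdot,\cdot\rangle:=-B$ defines a bi-invariant metric on $K$. Fix an orthonormal basis $E_1,\dots,E_d$ of $\kalg$, regarded also as left-invariant vector fields. Their flows are right translations, which preserve $dV$, so $\dv E_j=0$. Every smooth function $\psi$ on $K$ therefore satisfies
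\begin{equation}\label{eq:laplace}
\Delta\psi(k)=\dv\Bigl(\sum_{j=1}^d(E_j\psi)E_j\Bigr)(k)
=\sum_{j=1}^d\frac{d^2}{ds^2}\Big|_{s=0}\psi(k\exp sE_j).
\end{equation}

The proof is arranged as follows. Section~3 shows that the range of a complex eigenfunction is star-shaped when $H^1(M;\R)=0$; this is the new step. Section~4 verifies the hypotheses for $M=K$, by standard computations that we include for completeness.

\section{A star-shapedness principle for eigenfunctions}

\begin{lemma}[Polar form]\label{lem:polar}
Let $M$ be a connected manifold with $H^1(M;\R)=0$, and let $G:M\to\C\setminus\{0\}$ be smooth, with $G(p)$ real and positive at some point $p$. Then $G=re^{i\alpha}$ for smooth real functions $r>0$ and $\alpha$ with $\alpha(p)=0$.
\end{lemma}
\begin{proof}
The closed form $dG/G$ has a primitive $L$ with $L(p)=\log G(p)\in\R$. The function $Ge^{-L}$ has zero differential and equals $1$ at $p$, so $G=e^L$. Take $r=e^{\operatorname{Re}L}$ and $\alpha=\operatorname{Im}L$.
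\end{proof}

\begin{proposition}[Range of a complex eigenfunction]\label{prop:geometry}
Let $M$ be a connected closed Riemannian manifold with $H^1(M;\R)=0$. If a smooth function $F:M\to\C$ satisfies $\Delta F=-\lambda F$ with $\lambda>0$, then $tF(M)\subseteq F(M)$ for $0\le t\le1$.
\end{proposition}
\begin{proof}
As $F(M)$ is closed, it suffices to treat $0<t<1$. Suppose that $tF(p)\notin F(M)$ for some $p\in M$. Then $F(p)\ne0$, and after dividing $F$ by the constant $tF(p)$ we have $1\notin F(M)$ and $F(p)=1/t>1$. Lemma~\ref{lem:polar}, applied to $F-1$, lets us write
\[
F=u+iv=1+re^{i\alpha},\qquad r>0,\quad \alpha(p)=0,
\]
with $u,v$ real. On the open set $U:=\{|\alpha|<\pi/2\}$, which contains $p$, we have $u>1$.

Fix $\varepsilon$ with $0<\varepsilon<\min_M r$, and a smooth nondecreasing function $\varphi:\R\to\R$ with $\varphi(0)=0$ and $\varphi(s)=\pm1$ for $\pm s\ge\varepsilon$. Define
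\begin{equation}\label{eq:h}
h:=\begin{cases}
\varphi(v/u)&\text{on }U,\\
\operatorname{sgn}\alpha&\text{on }M\setminus U.
\end{cases}
\end{equation}
At a point where $\alpha=\pm\pi/2$ we have $u=1$ and $\pm v=r>\varepsilon$. Near such a point $\pm v/u>\varepsilon$ and $\pm\alpha>0$, so both formulas give $h=\pm1$. Hence $h$ is smooth on $M$, and $\nabla h=0$ on $M\setminus U$.

The vector field $J:=u\nabla v-v\nabla u$ satisfies $\dv J=u\Delta v-v\Delta u=0$, and on $U$ we have $\nabla h=\varphi'(v/u)\,u^{-2}J$. By \eqref{eq:parts},
\[
0=\int_M\langle\nabla h,J\rangle\,dV=\int_U\varphi'(v/u)\,u^{-2}\,|J|^2\,dV.
\]
The last integrand is continuous and nonnegative. So at each point of $U$ either $\varphi'(v/u)=0$ or $J=0$, and in both cases $\nabla h=0$. Thus $h$ is constant on $M$, with value $h(p)=\varphi(0)=0$. Since $|h|=1$ outside $U$, it follows that $U=M$. But then $u>1$ everywhere, which contradicts $\lambda\int_Mu\,dV=-\int_M\Delta u\,dV=0$.
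\end{proof}

\begin{remark}[Role of the test function]
The proof of \cite[Lemma~3.1]{LuanTamConvex} cannot simply be applied to $F-1$, because $\dv(r^2\nabla\alpha)=\lambda v$ rather than $0$. The divergence-free field $J$ measures rotation about the origin, whereas $\alpha$ is an angle about the point $1$. The function $h$ links the two: it is globally defined thanks to $\alpha$, but its gradient is a nonnegative multiple of $J$. It is a smooth version of $\operatorname{sgn}\alpha$, and it takes the place of the domain on which Green's identity is applied in \cite[Lemma~3.2]{LuanTam}.
\end{remark}

\begin{remark}[Comparison of hypotheses]
The corresponding statement in \cite[Proposition~3.5]{LuanTam} assumes that $F$ is a linear image of a nowhere vanishing vector-valued eigenfunction, and the necessity of this assumption is left undecided in \cite[Remark~3.6]{LuanTam}. Proposition~\ref{prop:geometry} does without it. The topological assumption there, that every connected closed two-sided hypersurface separates $M$, implies ours. Indeed, if $H^1(M;\R)\ne0$, then some smooth map $M\to S^1$ has nonzero degree along some loop. The preimage of a regular value is two-sided, and one of its components has nonzero intersection number with the loop and so does not separate. Hence Proposition~\ref{prop:geometry} contains the earlier result. This remark is not used below.
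\end{remark}

\section{Proofs of the main results}
In the next two lemmas $K$ is connected, compact, and semisimple, with the metric of Section~2. The first is proved by the classical averaging argument (see \cite{ChevalleyEilenberg}). The second is the Casimir computation of \cite[Lemmas~4.1 and~4.2]{LuanTam}.

\begin{lemma}[Vanishing of the first cohomology]\label{lem:cohomology}
We have $H^1(K;\R)=0$.
\end{lemma}
\begin{proof}
Let $\omega$ be a closed $1$-form, and let $\bar\omega$ be the average of its left translates with respect to normalized Haar measure. Left translations are homotopic to the identity, so $\omega$ and $\bar\omega$ have the same integral over every loop. Since $\bar\omega$ is closed and left-invariant, $\bar\omega([X,Y])=-d\bar\omega(X,Y)=0$ for $X,Y\in\kalg$. As $[\kalg,\kalg]=\kalg$, we get $\bar\omega=0$. Thus $\omega$ integrates to zero over every loop, and is exact.
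\end{proof}

\begin{lemma}[The eigenvalue equation]\label{lem:eigen}
For $x\in\g=\kalg\oplus i\kalg$ and $f\in\g^*$, the function $F(k):=f(\Ad(k)x)$ satisfies $\Delta F=-F$.
\end{lemma}
\begin{proof}
For every $X\in\kalg$ the operator $\ad X$ is skew-symmetric. Hence $T:=\sum_j(\ad E_j)^2$ is symmetric on $\kalg$, and
\[
\langle TX,X\rangle=-\sum_{j=1}^d|[X,E_j]|^2=\tr\bigl((\ad X)^2\bigr)=-|X|^2.
\]
So $T=-I$ on $\kalg$, and therefore on $\g$. Now \eqref{eq:laplace} gives $\Delta F(k)=f(\Ad(k)Tx)=-F(k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:semisimple}]
By Lemmas~\ref{lem:cohomology} and~\ref{lem:eigen}, Proposition~\ref{prop:geometry} applies to $M=K$ and $F(k)=f(\Ad(k)x)$, with $\lambda=1$. The range of $F$ is $W_f(x)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reductive}]
The group $K$ fixes $\zalg$ pointwise. On $\salg$ it acts through the adjoint action of $K/Z(K)$, a connected compact group whose Lie algebra is isomorphic to the compact real form $\kalg\cap\salg$ of $\salg$. Hence
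\[
W_f(x)=f(x_\zalg)+W_{f|_\salg}(x_\salg),
\]
and the first assertion follows from Theorem~\ref{thm:semisimple}. For the second, take $f:=B_\theta(\cdot,b)$. Then $B_\theta(a,\Ad(k)b)=f(\Ad(k^{-1})a)$, so $W_a(b)=W_f(a)$, while $f(a_\zalg)=B_\theta(a_\zalg,b_\zalg)$.
\end{proof}

As an illustration, take $\g=\mathfrak{gl}_n(\C)$, $K=U(n)$, $x=A$, and $f(X)=\tr(CX)$. Here $x_\zalg=(\tr A)I/n$, so the set $\{\tr(CkAk^*):k\in U(n)\}$ has $(\tr A)(\tr C)/n$ as a star center. This is the theorem of Cheung and Tsing \cite{CheungTsing}.

\section{Star-shapedness for other representations}
The results of \cite[Section~5]{LuanTam}, which strengthen the orbit-intersection theorems of Gichev \cite[Corollaries~1 and~2]{Gichev}, follow in the same way. Let $K$ be connected, compact, and semisimple, and let $\rho$ be a representation of $K$ on a finite-dimensional real or complex vector space $V$. Its Casimir operator is $C_\rho:=-\sum_jd\rho(E_j)^2$.

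\begin{theorem}[Vectors with one positive Casimir eigenvalue]\label{thm:representations}
Suppose that $w=w_0+w_1\in V$, where $w_0$ is fixed by $K$ and $C_\rho w_1=cw_1$ for some $c>0$. Then for every real linear map $f:V\to\C$, the set $f(\rho(K)w)$ is star-shaped about $f(w_0)$.
\end{theorem}
\begin{proof}
Put $F(k):=f(\rho(k)w_1)$. By \eqref{eq:laplace}, $\Delta F(k)=-f(\rho(k)C_\rho w_1)=-cF(k)$. Lemma~\ref{lem:cohomology} and Proposition~\ref{prop:geometry} show that $F(K)$ is star-shaped about zero, and $f(\rho(K)w)=f(w_0)+F(K)$.
\end{proof}

\begin{corollary}[The irreducible case]
If $\rho$ is irreducible and nontrivial, then $f(\rho(K)w)$ is star-shaped about zero for every $w\in V$ and every real linear map $f:V\to\C$.
\end{corollary}
\begin{proof}
Give $V$ an invariant inner product. The operator $C_\rho$ is self-adjoint and commutes with $\rho(K)$, so it is a real scalar $c$. We have $c\|y\|^2=\sum_j\|d\rho(E_j)y\|^2$ for all $y\in V$, and $d\rho\ne0$, so $c>0$. Apply Theorem~\ref{thm:representations} with $w_0=0$.
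\end{proof}

\section*{AI disclosure}
This note, including its proofs, was written by an AI system.

\end{document}
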